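\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Berg}{\mathcal{A}^2_\nu}
\newcommand{\bdd}{\mathcal{B}}
\newcommand{\Toep}{\mathfrak{T}_\nu}
\newcommand{\domop}{\mathcal{D}^r_{\mathrm{op}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bS}{\mathbf{S}}
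\newcommand{\bN}{\mathbf{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Differential operators and the full Toeplitz algebra]{Invariant differential operators and the full Toeplitz algebra of a bounded symmetric domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dawson, Dewage and \'Olafsson described the radial Toeplitz algebra of a classical bounded symmetric domain by means of invariant differential operators acting on operators. We treat the full Toeplitz algebra, on every irreducible domain and for every weight. We prove that it is the norm closure of the domain of the invariant Laplacian if and only if the underlying space is a ball or a Lie ball. In all cases it is the closure of the domain of a product of $m$ Berezin shift operators, and we find the exact threshold for $m$ in the Wallach set. We also prove that Toeplitz operators are dense for all weights, and we identify the radial Toeplitz algebra with an algebra of slowly oscillating functions on partitions.
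\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Omega=G/K$ be an irreducible bounded symmetric domain with rank $r$, multiplicities $a,b$ and genus $g$, and let $\Berg$, $\nu>g-1$, be a weighted Bergman space over $\Omega$. The Toeplitz algebra $\Toep$ is the $C^*$-algebra generated by the Toeplitz operators $T_f$ with bounded symbols. One would like to recognize its elements by an intrinsic regularity condition.

Su\'arez \cite{S04} introduced such a condition on the disc. An invariant differential operator $D$ acts on operators through the Berezin transform $B$: we write $S\in\Dom(D)$ if $DB(S)$ is again the Berezin transform of a bounded operator. He used the domain of the invariant Laplacian $\Delta$ to describe the radial Toeplitz algebra \cite{S08}. Dawson, Dewage and \'Olafsson \cite{DDO} recently carried this to higher rank by quantum harmonic analysis. They identify the radial algebra $\Toep^K$ with the uniformly continuous radial operators \cite[Theorem 4.11]{DDO}. For classical $\Omega$ they also identify it with the closure of the radial part of $\domop$, the common domain of $r$ generators of the algebra of invariant differential operators \cite[Theorem 8.3]{DDO}.

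On the Fock space, radiality is not needed: Dewage and Mitkovski \cite{DM25} proved that the domain of the Laplacian is dense in the whole Toeplitz algebra. The Bergman space arguments rest on the commutativity of radial convolutions and on approximation by higher Berezin transforms. Mitkovski and Ouyang \cite{MO26} have shown that this approximation fails on the full Toeplitz algebra. Our main result says exactly when the Fock space theorem has a Bergman analogue (see Theorem \ref{theo:main}).

\begin{theorem*}
Let $\nu>g-1$. Then
\[
\Toep=\overline{\Dom(\Delta)}^{\|\cdot\|}
\]
if and only if $\Omega$ is a ball or a Lie ball. On every other irreducible domain, $\Dom(\Delta)$ contains a noncompact operator whose Berezin transform vanishes at the boundary, and its closure is strictly larger than $\Toep$.
\end{theorem*}

We have not found even the case of the disc in the literature.

On an arbitrary domain, one operator of higher order suffices. Let $D_\alpha$ be the shift operator of \cite{DDO}, and put $D^m_\nu=D_{\nu+m-1}\cdots D_\nu$. The nonzero part of the Wallach set is
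\[
\mathcal W=\{\ell a/2: 1\le \ell\le r-1\}\cup\big((r-1)a/2,\infty\big).
\]
It contains every positive integer when $r=1$ or $a\le2$, and every large integer in all cases. We prove the following (see Theorem \ref{theo:threshold}).

\begin{theorem*}
Let $\nu>g-1$ and let $m\in\mathcal W$ be an integer. Then $\Toep=\overline{\Dom(D^m_\nu)}^{\|\cdot\|}$ if and only if $m>(r-1)a/4$.
\end{theorem*}

Both results use the norm density of Toeplitz operators in $\Toep$. This was proved by Xia \cite{X15} for the ball, and by Dewage \cite{D26} for all domains when $\nu>g-1+(r-1)a/2$. The same restriction on $\nu$ appears in Hagger's compactness criterion \cite{H19}. We remove it from both (see Theorem \ref{theo:density} and Corollary \ref{coro:compact}).

For radial operators the Laplacian alone suffices on every domain, including the exceptional ones, and the algebra can be written down explicitly (see Theorem \ref{theo:radial}). The rank one case is due to \cite{S08,GMV13,BHV14}.

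\begin{theorem*}
Let $\nu>g-1$. Then $\Toep^K=\overline{\Dom(\Delta)^K}^{\|\cdot\|}$. This algebra consists of the radial operators whose eigenvalues form a bounded function on partitions that is uniformly continuous for the metric $\sum_j|\log(m_j+1)-\log(n_j+1)|$.
\end{theorem*}

Since $\domop\subset\Dom(\Delta)\cap\Dom(D_\nu)$, our results give $\Toep=\overline{\domop}$ for balls, Lie balls, matrix balls of rank two, and symmetric matrix balls of rank at most four. We do not decide this equality for the other domains, and we do not treat $D_\nu^m$ for $m\notin\mathcal W$.

Section \ref{sec:prelim} fixes notation. Section \ref{sec:density} proves the density theorem and gives a class of Schur multipliers that map every bounded operator into $\Toep$. Section \ref{sec:shift} inverts $D^m_\nu$ by such a multiplier, and Section \ref{sec:Lie} builds a parametrix for $\Delta$ on the Lie ball from them. Section \ref{sec:counter} constructs the counterexamples. The idea there, that Schur multipliers on higher rank groups have hidden regularity which compact or Heisenberg subgroups detect, comes from Lafforgue and de la Salle \cite{LS11}. Section \ref{sec:radial} treats radial operators.

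\section{Preliminaries}\label{sec:prelim}

\subsection{Bergman spaces and convolutions}
We follow the conventions of \cite{DDO,FK90}. Thus $\Omega\subset\C^n$ is in its Harish-Chandra realization, $G$ is its connected automorphism group, and $h$ is the Jordan triple determinant. Let $\beta$ be the Bergman distance and $d\mu_0=h(z,z)^{-g}dz$. Functions on $\Omega$ are viewed as functions on $G$, with the corresponding Haar measure, and $\ell_x$ is left translation. Fix $\nu>g-1$. Put $\varphi_\nu(z)=c_\nu h(z,z)^\nu$, where $c_\nu$ makes $d\mu_\nu=\varphi_\nu d\mu_0$ a probability measure. The space $\Berg\subset L^2(\mu_\nu)$ has reproducing kernel $h^{-\nu}$ and normalized kernels $k_z$. We write $\bdd=\bdd(\Berg)$, and $B(S)(z)=B^\nu(S)(z)=\ip{Sk_z}{k_z}$.

The universal cover of $G$ acts on $\Berg$ by an irreducible unitary representation $\pi$, square integrable modulo the center, and $\pi(x)k_z$ is a unimodular multiple of $k_{x\cdot z}$. Put
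\[
\lambda_x(S)=\pi(x)S\pi(x)^*,\qquad \psi*S=\int_G\psi(x)\lambda_x(S)\,dx,\qquad \Phi=1\otimes\overline1,
\]
where $u\otimes\overline v=\ip{\cdot}{v}u$. For bounded $f$, integrable $\psi$ and trace class $A$ we have \cite[Section 3]{DDO}
\begin{equation}\label{eq:QHA}
T_f=c_\nu f*\Phi,\quad B(T_f)=f*\varphi_\nu,\quad B(\psi*S)=\psi*B(S),\quad \|f*A\|\le c_\nu^{-1}\|f\|_\infty\|A\|_1 .
\end{equation}
The maps $B$ and $f\mapsto T_f$ are injective. By duality, the translates of $\Phi$ span a dense subspace of the trace class, and the $T_f$ with $f\in C_c(\Omega)$ are weak$^*$ dense in $\bdd$. Convolution of radial functions is commutative.

\subsection{Differential operators acting on operators}
Let $D$ be an invariant differential operator on $\Omega$. If $S,T\in\bdd$ and $DB(S)=B(T)$, we write $S\in\Dom(D)$ and $DS=T$. Since $1$ is a smooth vector, there is a finite rank operator $A$ with $DB(S)(x\cdot0)=\tr(S\lambda_x(A))$ for all $S\in\bdd$. In particular $DB(S)$ is bounded, and its values are weak$^*$ continuous in $S$.

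\begin{lemma}\label{lem:smooth}
Let $f\in L^\infty(\Omega)$. The operators $T_{f*\psi}$, with $\psi\in C_c^\infty(\Omega)$ radial, lie in $\Dom(D)$ for every $D$, and $T_f$ is in their norm closure.
\end{lemma}
\begin{proof}
We have $D(f*\psi*\varphi_\nu)=D(f*\varphi_\nu*\psi)=f*D\psi*\varphi_\nu$, so $DT_{f*\psi}=T_{f*D\psi}$. Along a radial Dirac sequence, $\psi*\Phi\to\Phi$ in trace norm. Hence $T_{f*\psi}=c_\nu f*(\psi*\Phi)\to T_f$.
\end{proof}

The Laplacian $\Delta$ is induced by the Casimir element $\sum_iX_iX^i$. Here $(X_i)$ and $(X^i)$ are dual bases of $\fg$ for a positive multiple $\ip\cdot\cdot$ of the Killing form. Let $\chi$ be the Casimir eigenvalue of $\pi$, and write $Xu$ for $d\pi(X)u$. For smooth vectors $u,v$, the equivariance of $B$ gives
\begin{equation}\label{eq:Casimir}
\Delta(u\otimes\overline v)=2\chi\,u\otimes\overline v+2\sum_iX_iu\otimes\overline{X^iv}.
\end{equation}

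Unterberger and Upmeier \cite{UU94} computed the integral of $\varphi_\nu$ against the spherical function with parameter $\lambda$:
\begin{equation}\label{eq:UU}
\widehat\varphi_\nu(\lambda)=C_\nu\prod_{j=1}^r\Gamma\Big(\nu-\frac{g-1}2+i\lambda_j\Big)\Gamma\Big(\nu-\frac{g-1}2-i\lambda_j\Big).
\end{equation}
So $\widehat\varphi_{\alpha+1}/\widehat\varphi_\alpha$ is a multiple of $\prod_j\big((\alpha-\frac{g-1}2)^2+\lambda_j^2\big)$. The invariant operator with these eigenvalues is the operator $D_\alpha$ of \cite[Section 6]{DDO}, and
\begin{equation}\label{eq:shift}
D^m_\nu\varphi_\nu=\varphi_{\nu+m}.
\end{equation}
The generators defining $\domop$ correspond to the elementary symmetric polynomials in the $\lambda_j^2$. In rank one, $\Dom(D_\nu)=\Dom(\Delta)$.

\subsection{The Siegel domain}
See \cite{FK94,RV76} for the following facts. The Cayley transform maps $\Omega$ onto a domain
\[
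\{(z,u)\in V_\C\times U:\ y:=\im z-F(u,u)\in\cC\},
\]
and maps $0$ to $(ie,0)$. Here $V$ is a simple Euclidean Jordan algebra with unit $e$, Jordan frame $e_1,\dots,e_r$ and open cone $\cC$. We identify $V$ with its dual and with the group of real translations. The solvable Iwasawa group $\bS=\mathbf T\ltimes\bN$ acts simply transitively. The group $\mathbf T$ is the triangular group of $\cC$. The group $\bN$ is nilpotent of step at most two, has center $V$, and its orbits are the level sets of $y$.

\begin{lemma}\label{lem:regular}
Let $\sigma$ be a unitary representation of $\bS$ such that $\sigma|_V$ has absolutely continuous spectrum. Then $\sigma$ embeds in a multiple of the regular representation of $\bS$.
\end{lemma}
\begin{proof}
Up to a null set, the dual of $V$ is the union of the open orbits of the $2^r$ points $\xi=\sum\pm e_j$. Each such point has stabilizer $\bN$, and the form $\xi([\cdot,\cdot])$ on $\bN/V$ is nondegenerate. By the imprimitivity theorem and the Stone--von Neumann theorem, each orbit determines one irreducible representation, and every representation with $V$-spectral measure concentrated on that orbit is a multiple of it. The regular representation has Lebesgue spectrum on $V$, so it contains all $2^r$ of them.
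\end{proof}

For $t\in\mathcal W$ the kernel $h^{-t}$ is positive definite. Its Hilbert space $\mathcal H_t$, with normalized kernels $k^t_z$, carries a unitary representation $\pi_t$ of the universal cover of $G$. The spectral measure of $\pi_t|_V$ at the vector $k_0^t$ is the Wishart measure $\theta_t$, which has Fourier transform $\det(e+iv/2)^{-t}$. It is absolutely continuous if $t>(r-1)a/2$. For $1\le\ell<r$, the measure $\theta_{\ell a/2}=\theta_{a/2}^{*\ell}$ is carried by the elements of $\overline\cC$ of rank $\ell$. The measure $\theta_{a/2}$ has a smooth density on the connected analytic manifold of rank one elements of $\overline\cC$.

\section{The Toeplitz algebra for all weights}\label{sec:density}

\subsection{Density of Toeplitz operators}
Define an isometry $W:\Berg\to L^2(\mu_0)$ by $Wu(z)=c_\nu^{1/2}\ip u{k_z}$. Then $T_f=W^*M_fW$, where $M_f$ is multiplication by $f$. The operator $WSW^*$ has the bounded integral kernel $c_\nu\ip{Sk_w}{k_z}$.

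Let $\cF$ be the set of integral operators on $L^2(\mu_0)$ with a bounded Borel kernel that vanishes when $\beta(z,w)$ exceeds some $R$. By the Schur test, the norm of such an operator is at most a constant depending on $R$ times the supremum of the kernel. The set $\cF$ is an algebra, and it is stable under multiplication by the $M_f$.

\begin{theorem}\label{theo:density}
For every $\nu>g-1$ we have $W\Toep W^*\subset\overline\cF$ and
\[
\Toep=W^*\overline\cF\,W=\overline{\{T_f:f\in L^\infty(\Omega)\}}.
\]
In particular, $\Toep\subset\overline{\Dom(D)}$ for every invariant differential operator $D$.
\end{theorem}
\begin{proof}
Let $P=WW^*$. The modulus of its kernel is the convolution kernel defined by $c_\nu h(z,z)^{\nu/2}$. This function lies in $L^p(G)$ when $p\nu/2>g-1$, and hence for some $p<2$. The Kunze--Stein theorem \cite{C78} states that $\|u*\psi\|_2\le C_p\|u\|_2\|\psi\|_p$ for $1\le p<2$. Therefore the truncations of $P$ to $\beta(z,w)\le R$ converge to $P$ in norm, and $P\in\overline\cF$. Since
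\[
WT_{f_1}\cdots T_{f_k}W^*=PM_{f_1}P\cdots M_{f_k}P,
\]
we get $W\Toep W^*\subset\overline\cF$.

It remains to show that $W^*\cF W$ lies in the closure $\mathcal T$ of the Toeplitz operators. Here we follow \cite{D26}. If $f\in L^\infty(G)$, then $f*\lambda_y(\Phi)$ is a Toeplitz operator; its symbol is a multiple of the right $K$-average of $f(\cdot\,y^{-1})$. By density and \eqref{eq:QHA}, $f*A\in\mathcal T$ for every trace class $A$. Now let $F\in\cF$, and substitute $z=x\cdot0$, $w=x\cdot\zeta$:
\[
W^*FW=c_\nu\iint F(z,w)\,k_z\otimes\overline{k_w}\,d\mu_0(z)d\mu_0(w)=c_\nu\int_{\beta(0,\zeta)\le R}f_\zeta*(1\otimes\overline{k_\zeta})\,d\mu_0(\zeta).
\]
The integrals are weak, and $|f_\zeta(x)|=|F(x\cdot0,x\cdot\zeta)|$. Since $\zeta\mapsto k_\zeta$ is norm continuous, the last integral is a norm limit of finite sums of operators $f*A$. So it lies in $\mathcal T$. The final assertion follows from Lemma \ref{lem:smooth}.
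\end{proof}

\subsection{Schur multipliers}
Let $\Psi,\Psi'$ be bounded continuous maps from $\Omega$ to a Hilbert space, and put $\phi(z,w)=\ip{\Psi(w)}{\Psi'(z)}$. With $M_\Psi u=u\Psi$, define
\[
\cM_\phi(A)=M_{\Psi'}^*(A\otimes I)M_\Psi,\qquad \Lambda_\phi(S)=W^*\cM_\phi(WSW^*)W.
\]
These maps are weak$^*$ continuous and have norm at most $\sup\|\Psi\|\sup\|\Psi'\|$. The map $\cM_\phi$ multiplies a bounded integral kernel by $\phi$. If $\phi$ is $G$-invariant, then $\Lambda_\phi$ commutes with every $\lambda_x$.

\begin{proposition}\label{prop:good}
Let $\sigma$ be a unitary representation of $G$ such that $\sigma|_V$ has absolutely continuous spectrum. Let $\eta,\eta'$ be $K$-fixed vectors, and put $\phi(x\cdot0,y\cdot0)=\ip{\sigma(y)\eta}{\sigma(x)\eta'}$. Then $\Lambda_\phi(\bdd)\subset\Toep$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:regular} we may take $\eta,\eta'\in L^2(\bS;\ell^2)$, with $\Psi(s\cdot0)=\ell_s\eta$ and $\Psi'(s\cdot0)=\ell_s\eta'$ for $s\in\bS$. Approximating $\eta,\eta'$ by compactly supported functions approximates $\cM_\phi$ in norm. When they have compact support, $\cM_\phi(WSW^*)\in\cF$, and Theorem \ref{theo:density} applies.
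\end{proof}

\begin{corollary}\label{coro:compact}
Let $\nu>g-1$. If $S\in\Toep$ and $B(S)\in C_0(\Omega)$, then $S$ is compact.
\end{corollary}
\begin{proof}
Since $\bS$ is amenable, there are compactly supported unit vectors $\eta_j\in L^2(\bS)$ with $\|\ell_s\eta_j-\eta_j\|\to0$ locally uniformly in $s$. The multipliers $\cM_j$ defined by $\Psi(s\cdot0)=\Psi'(s\cdot0)=\ell_s\eta_j$ are contractions. By the Schur test, $\cM_j(A)\to A$ for $A\in\cF$, and hence also for $A=WSW^*\in\overline\cF$.

As $x\to\infty$, every weak cluster point of $\lambda_x(S)$ has Berezin transform zero, so $\lambda_x(S)\to0$ weakly. Thus the kernel of $\cM_j(WSW^*)\in\cF$ vanishes at infinity. This operator is therefore compact, and so is $S$.
\end{proof}

\section{The domain of the shift operators}\label{sec:shift}

Fix $t\in\mathcal W$ and an orthonormal basis $(p_i)$ of $\mathcal H_t$, so that $\sum|p_i(z)|^2=h(z,z)^{-t}$. Let $M_i:\Berg\to\mathcal A^2_{\nu+t}$ be multiplication by $p_i$. Integration gives $\sum M_i^*M_i=(c_{\nu+t}/c_\nu)I$, and evaluation on reproducing kernels gives $\sum M_iM_i^*=I$. We obtain weak$^*$ continuous unital maps
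\[
\cI(S)=\sum_iM_iSM_i^*,\qquad \cJ(A)=\frac{c_\nu}{c_{\nu+t}}\sum_iM_i^*AM_i .
\]
For the disc, equivariant quantum channels of this kind are studied in \cite{vH24}. The same two computations give
\begin{equation}\label{eq:channels}
B^{\nu+t}(\cI S)=B^\nu(S),\qquad \cJ(T_f^{\nu+t})=T_f^\nu .
\end{equation}
Also, $M_j^*M_i$ is $c_{\nu+t}/c_\nu$ times the Toeplitz operator with symbol $p_i\overline{p_j}\,h(z,z)^t$. Hence
\begin{equation}\label{eq:JI}
\cJ\cI=\frac{c_{\nu+t}}{c_\nu}\Lambda_\phi,\qquad\text{where}\quad \Psi(z)=\Psi'(z)=k_z^t\otimes\overline{k_z^t}.
\end{equation}

\begin{proposition}\label{prop:range}
If $t=m$ is an integer, then $\Dom(D^m_\nu)=\cJ\cI(\bdd)$.
\end{proposition}
\begin{proof}
Write $D=D^m_\nu$. For all bounded operators $A$ and $S$,
\[
DB^\nu(\cJ A)=B^{\nu+m}(A),\qquad (DB^\nu(S))*\varphi_\nu=B^\nu(S)*\varphi_{\nu+m}.
\]
Indeed, at each point both sides are weak$^*$ continuous in $A$ or $S$. For Toeplitz operators with symbols in $C_c(\Omega)$, the identities follow from \eqref{eq:QHA}, \eqref{eq:shift} and \eqref{eq:channels}.

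The first identity shows that $\cJ\cI S\in\Dom(D)$ and $D\cJ\cI S=S$. The second shows that $D$ is injective on $\Dom(D)$, because convolution with $\varphi_{\nu+m}$ is injective on $L^\infty(\Omega)$. So $S=\cJ\cI DS$ for $S\in\Dom(D)$.
\end{proof}

\begin{theorem}\label{theo:threshold}
Let $\nu>g-1$ and let $m\in\mathcal W$ be an integer. Then $\Toep=\overline{\Dom(D^m_\nu)}$ if and only if $m>(r-1)a/4$.
\end{theorem}
\begin{proof}
Put $t=m$. By Theorem \ref{theo:density} and Proposition \ref{prop:range}, we must decide when $\cJ\cI(\bdd)\subset\Toep$. Let $\sigma$ be the restriction of $\pi_t\otimes\overline{\pi_t}$ to the closed span of the $\Psi(z)$. The $V$-spectral measure of $\Psi(0)$ is the convolution $\theta_t*\check\theta_t$ of $\theta_t$ with its reflection. The spectral measures of the other vectors $\Psi(s\cdot0)$, $s\in\bS$, are its images under $\mathbf T$.

\medskip\noindent\textbf{Sufficiency.}
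By \eqref{eq:JI} and Proposition \ref{prop:good}, it is enough that $\theta_t*\check\theta_t$ be absolutely continuous. This is clear for $t>(r-1)a/2$. Otherwise $t=\ell a/2$ with $2\ell\ge r$. Then the measure is the image of a smooth density under the map $(x_i,y_i)_{i\le\ell}\mapsto\sum(x_i-y_i)$, where the $x_i,y_i$ have rank one. The tangent space to the rank one manifold at $e_j$ is the sum of the Peirce spaces $V_{jk}$, $1\le k\le r$. So the map is a submersion at any point whose entries include $e_1,\dots,e_r$. By analyticity it is a submersion almost everywhere, and the image measure is absolutely continuous.

\medskip\noindent\textbf{Necessity.}
Now $t=\ell a/2$ with $2\ell<r$. The spectrum of $\sigma|_V$ lies in the set $\Sigma$ of elements of rank at most $2\ell$, which is closed, symmetric and null. Let $\xi$ be the joint generator of $\pi|_V$. By \eqref{eq:JI}, $\cJ\cI(S)=\mathcal V^*(S\otimes I)\mathcal V$, where $\mathcal V$ is a multiple of $(W^*\otimes I)M_\Psi W$. This is an isometry that intertwines $\pi$ with $\pi\otimes\sigma$. Spectra add under tensor products, so for every open ball $E\subset V$,
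\begin{equation}\label{eq:support}
\cJ\cI\big(1_{E+\Sigma}(\xi)\big)\ge1_E(\xi).
\end{equation}

In the Fourier--Laplace model of $\Berg$ \cite{RV76}, $\xi$ has Lebesgue spectrum on $\cC$. A Toeplitz operator with an $\bN$-invariant symbol $f(y)$ is the function of $\xi$ given by
\[
\int_\cC f(y)e^{-2\ip\xi y}(\det y)^{\nu-g}dy\Big/\int_\cC e^{-2\ip\xi y}(\det y)^{\nu-g}dy,
\]
which is continuous on $\cC$. Suppose that $S\in\Toep$ commutes with $\pi(\bN)$. Approximate $S$ by Toeplitz operators and apply an invariant mean on $\bN$. This shows that $S$ is a norm limit of Toeplitz operators with $\bN$-invariant symbols, and hence a continuous function of $\xi$.

Assume that $\cJ\cI(\bdd)\subset\Toep$. Then $\cJ\cI(f(\xi))$ is a continuous function of $\xi$ for every $f\in L^\infty(\cC)$. Let $E_j$ be the ball with center $e$ and radius $1/j$, and let $u_j$ be a unit vector in the range of $1_{E_j}(\xi)$. The normal states $f\mapsto\ip{\cJ\cI(f(\xi))u_j}{u_j}$ converge for every $f$. Since $L^1$ is weakly sequentially complete, the limit is given by an integrable density. By \eqref{eq:support}, this density gives mass one to each $E_k+\Sigma$. But these sets decrease to the null set $e+\Sigma$, a contradiction.
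\end{proof}

\section{The Laplacian on the Lie ball}\label{sec:Lie}

Let $\Omega$ be the Lie ball in $\C^n$, $n\ge3$. Then $g=n$ and $G$ is locally isomorphic to $\mathrm{SO}_0(2,n)$. We use coordinates $(\tau_1,\tau_2)$ on a Cartan subspace in which the roots are $\pm\tau_1\pm\tau_2$ and $\pm\tau_j$. We index the spherical functions $\phi_\kappa$ by $\kappa\in\C^2$, so that $\phi_\rho=1$ for $\rho=(\frac n2,\frac n2-1)$. In \eqref{eq:UU} this means $i\lambda_{1,2}=(\kappa_1\pm\kappa_2)/2$. We scale the invariant form so that
\[
\Delta\phi_\kappa=\varepsilon(\kappa)\phi_\kappa,\qquad \varepsilon(\kappa)=\kappa_1^2+\kappa_2^2-|\rho|^2 .
\]
Then $\chi=\nu(\nu-n)$. Radial functions are also regarded as $G$-invariant kernels on $\Omega\times\Omega$.

Put $\delta=\cosh\tau_1\cosh\tau_2$. The Pieri formula for a minuscule weight \cite{DE15} reads
\begin{equation}\label{eq:Pieri}
\delta\,\phi_\kappa=\sum_{\epsilon\in\{\pm1\}^2}\alpha(\epsilon_1\kappa_1,\epsilon_2\kappa_2)\,\phi_{\kappa+\epsilon},\qquad
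\alpha(\kappa)=\frac{(\kappa_1+\frac n2-1)(\kappa_2+\frac n2-1)(\kappa_1+\kappa_2+1)}{4\kappa_1\kappa_2(\kappa_1+\kappa_2)}.
\end{equation}
Throughout this section,
\[
s'=n-s,\qquad \gamma=\nu-n>-1,\qquad \kappa(s)=(s-\tfrac n2,\tfrac n2-1).
\]

\subsection{Some positive definite spherical functions}
The following lemma belongs to the harmonic analysis of hyperboloids; compare \cite{St73}.

\begin{lemma}\label{lem:unitary}
Suppose that $\re s=n/2$, or that $s$ is an even integer with $0<s<n/2$. Then $\phi_{\kappa(s)}(x)=\ip{\sigma(x)\eta}\eta$ for a $K$-fixed vector $\eta$ in a unitary representation $\sigma$ such that $\sigma|_V$ has absolutely continuous spectrum.
\end{lemma}
\begin{proof}
The function $\phi_{\kappa(s)}=\phi_{\kappa(s')}$ is the spherical function of the representation on functions homogeneous of degree $-s$ on the null cone of $\R^{2,n}$. For $\re s=n/2$ this representation is unitary and can be realized on $L^2(V)$, with $V$ acting by translations.

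For the other values of $s$ we use $L^2$ of the hyperboloid
\[
\{(\vartheta\sinh\tau,\vartheta'\cosh\tau):\ \vartheta\in S^1,\ \vartheta'\in S^{n-1},\ \tau\ge0\}.
\]
Off a hyperplane section, $V$ acts by translations in horospherical coordinates. So this space is a multiple of the regular representation of $V$. On $K$-invariant functions the Casimir element acts as $\partial_\tau^2+(\coth\tau+(n-1)\tanh\tau)\partial_\tau$. Its regular eigenfunction with eigenvalue $-ss'$ is
\[
F_s=(\cosh\tau)^{-s'}\,{}_2F_1\big(\tfrac{s'}2,1-\tfrac s2;1;\tanh^2\tau\big).
\]
For $s<0$, the function $F_s(p)$ is a multiple of the Poisson transform $\int_K|\ip p{ky}|^{-s}dk$, where $y$ is a null vector. Therefore $\int_K\ell_{kx}F_s\,dk=\phi_{\kappa(s)}(x)F_s$. By analyticity this holds for all $s$. If $s$ is a positive even integer, the hypergeometric series terminates. The invariant measure is $\sinh\tau\cosh^{n-1}\tau\,d\tau$, so $F_s$ is square integrable when also $s<n/2$. Take $\eta=F_s/\|F_s\|$.
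\end{proof}

\subsection{A recursion}
Let $\mathcal R$ be the span of the operators $p\otimes\overline q$ with $p,q$ polynomials. For bounded $\phi_\kappa$ and polynomials $u,v$, define
\begin{equation}\label{eq:form}
\ip{\Lambda[\kappa](p\otimes\overline q)u}v=c_\nu^2\iint\phi_\kappa(z,w)\,B(p\otimes\overline v)(z)\,B(u\otimes\overline q)(w)\,d\mu_0(z)d\mu_0(w).
\end{equation}
For positive definite $\phi_\kappa$ this agrees with $\Lambda_{\phi_\kappa}$. In general we treat $\Lambda[\kappa](S)$, $S\in\mathcal R$, as a sesquilinear form on polynomials.

\begin{lemma}\label{lem:recursion}
The expression \eqref{eq:form} is $\widehat\varphi_\nu(\kappa)^2$ times a polynomial in $\kappa$, and so extends meromorphically. Put $\Lambda_s=\Lambda[\kappa(s)]$ and $\Lambda'_s=\Lambda[\kappa(s)+(1,1)]$. Then $\Lambda_0'$ is the identity, and for $S\in\mathcal R$,
\begin{equation}\label{eq:recursion}
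(s-s')\,\Lambda_s\Big(\big(\chi+\tfrac{ss'}4\big)S-\tfrac12\Delta S\Big)=s\big(\gamma+\tfrac{s'}2\big)^2\Lambda'_s(S)-s'\big(\gamma+\tfrac s2\big)^2\Lambda'_{s-2}(S).
\end{equation}
\end{lemma}
\begin{proof}
Replace $p\otimes\overline v$ and $u\otimes\overline q$ in \eqref{eq:form} by $\lambda_x(\Phi)$ and $\lambda_y(\Phi)$. The result is $\widehat\varphi_\nu(\kappa)^2\phi_\kappa(x\cdot0,y\cdot0)$. By induction on the degree, $\Phi$ generates $\mathcal R$ under commutators with $d\pi(\fg_\C)$. The derivatives of $\phi_\kappa$ at the origin are polynomials in $\kappa$, so the first assertion follows by differentiating in $x$ and $y$. The parameter $\kappa(0)+(1,1)$ is Weyl conjugate to $\rho$, so $\Lambda'_0$ is the identity.

For $X\in\fg$, define $\xi_X$ by $\ip{Xk_z}{k_z}=i\nu\xi_X(z)$. Put $L_X=d\ell(X)$ and $R_X^\pm=(\nu-\frac n2)\xi_X\pm\frac14[\Delta,\xi_X]$. We claim that for $A=p\otimes\overline v$, with $p,v$ smooth vectors,
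\begin{equation}\label{eq:leftright}
B(XA)=(iR^+_X+\tfrac12L_X)B(A),\qquad B(AX)=(iR^+_X-\tfrac12L_X)B(A).
\end{equation}
The difference of these identities expresses the equivariance of $B$. For their sum it is enough, by equivariance and linearity, to take the generator $Z$ of the center of $\mathfrak k$, with $d\pi(Z)=i(\nu+\sum z_j\partial_j)$. Here $\xi_Z=1-\sum z_j\partial_j\log h=\delta$. The gradient of $\delta$ is the real Euler field $\mathcal E$, and $\Delta\delta=2n\delta$. Thus $R_Z^+=\nu\delta+\frac12\mathcal E$, and the sum follows by differentiating $B(A)=h^\nu p\overline v$.

Insert \eqref{eq:Casimir} and \eqref{eq:leftright} in \eqref{eq:form}, and integrate by parts, which is legitimate for large $\nu$. Passing from $S$ to $\Delta S$ then amounts to replacing $\phi=\phi_\kappa$ by
\[
2\chi\phi-2\sum_i\big(iR^-_{X_i}-\tfrac12L_{X_i}\big)_z\big(iR^-_{X^i}+\tfrac12L_{X^i}\big)_w\,\phi .
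\]
By invariance, $(L_X)_w\phi=-(L_X)_z\phi$. The invariant vector field $\sum\xi_{X_i}L_{X^i}$ is zero and $\Delta$ commutes with each $L_X$, so the mixed terms vanish. Moreover $\sum\xi_{X_i}(z)\xi_{X^i}(w)=-\delta(z,w)$, as one checks at $w=0$. The expression is therefore
\[
\big(2\chi-\tfrac12\varepsilon(\kappa)\big)\phi-2\Big(\nu-\frac n2-\frac{\Delta_z-\varepsilon(\kappa)}4\Big)\Big(\nu-\frac n2-\frac{\Delta_w-\varepsilon(\kappa)}4\Big)(\delta\phi).
\]
With \eqref{eq:Pieri} we obtain
\[
\Lambda[\kappa]\Big(\big(\chi-\tfrac14\varepsilon(\kappa)\big)S-\tfrac12\Delta S\Big)=\sum_\epsilon\alpha(\epsilon_1\kappa_1,\epsilon_2\kappa_2)\Big(\nu-\frac n2-\frac{\varepsilon(\kappa+\epsilon)-\varepsilon(\kappa)}4\Big)^2\Lambda[\kappa+\epsilon](S).
\]
For generic imaginary $\kappa$, all the spherical functions here are bounded. After division by $c_\nu^2$, both sides are holomorphic in $\re\nu>n-1$. So the identity holds for every $\nu>n-1$, and then meromorphically in $\kappa$.

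Now take $\kappa=\kappa(s)$, for which $\varepsilon(\kappa)=-ss'$. The terms with $\epsilon_2=-1$ vanish. For $\epsilon=(1,1)$, the coefficient $\alpha$ is $s/(s-s')$ and $\varepsilon(\kappa+\epsilon)-\varepsilon(\kappa)=2s$. For $\epsilon=(-1,1)$, interchange $s$ and $s'$ in these two values. This gives \eqref{eq:recursion}.
\end{proof}

\subsection{A parametrix}

\begin{theorem}\label{theo:Lie}
If $\Omega$ is a Lie ball and $\nu>g-1$, then $\Dom(\Delta)\subset\Toep$.
\end{theorem}
\begin{proof}
By \eqref{eq:UU}, up to a constant factor,
\begin{align*}
\widehat\varphi_\nu(\kappa(s))&=\Gamma(\gamma+1+\tfrac s2)\,\Gamma(\gamma+1+\tfrac{s'}2)\,\Gamma(\gamma+\tfrac{n+s}2)\,\Gamma(\gamma+\tfrac{n+s'}2),\\
\widehat\varphi_\nu(\kappa(s)+(1,1))&=\Gamma(\gamma+1+\tfrac s2)\,\Gamma(\gamma+\tfrac{s'}2)\,\Gamma(\gamma+1+\tfrac{n+s}2)\,\Gamma(\gamma+\tfrac{n+s'}2).
\end{align*}
Let $S\in\mathcal R$, and define
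\[
\omega(s)=\cot\Big(\frac{\pi s}2\Big)\frac{\Gamma(\frac s2)\,\Gamma(\frac{s'}2)}{\Gamma(\gamma+1+\frac s2)^2\,\Gamma(\gamma+1+\frac{s'}2)^2},\qquad E(s)=s\big(\gamma+\tfrac{s'}2\big)^2\omega(s)\Lambda_s'(S).
\]
The functional equation of $\Gamma$ shows that $\omega(s)$ times the right side of \eqref{eq:recursion} equals $E(s)-E(s-2)$. By Lemma \ref{lem:recursion}, each matrix entry of $E(s)$ is a polynomial times
\[
s\cot(\tfrac{\pi s}2)\,\Gamma(\tfrac s2)\,\Gamma(\tfrac{s'}2)\,\Gamma(\gamma+1+\tfrac{n+s}2)^2\,\Gamma(\gamma+\tfrac{n+s'}2)^2 .
\]
In the strip $|\re s|\le1$ this decays exponentially, and its only pole is a simple one at $0$. The residue of $E$ there is a fixed nonzero multiple of $\Lambda'_0(S)=S$. Hence, for some $C\ne0$,
\[
S=C\int_{\re s=1}(s-s')\,\omega(s)\,\Lambda_s\Big(\big(\chi+\tfrac{ss'}4\big)S-\tfrac12\Delta S\Big)\,ds .
\]
Move the contour to $\re s=n/2$. The integrand again decays exponentially. Its poles in the closed strip are simple and lie at the even integers $0<s<n/2$; a possible pole at $n/2$ is cancelled by $s-s'$. We obtain
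\begin{equation}\label{eq:parametrix}
S=Q_0(S)+Q_1(\Delta S),\qquad S\in\mathcal R.
\end{equation}
Each $Q_i$ is a linear combination of the $\Lambda_s$ at these even integers, plus an integral of $\Lambda_s$ over $\re s=n/2$ against a polynomial times $(s-s')\omega(s)$.

By Lemma \ref{lem:unitary}, all these $\Lambda_s$ are completely positive maps on $\bdd$. The mean value property of holomorphic functions gives $\Lambda_s(I)=\widehat\varphi_\nu(\kappa(s))I$, so $\|\Lambda_s\|=\widehat\varphi_\nu(\kappa(s))$. On $\re s=n/2$, up to powers of $|s|$, Stirling's formula bounds this norm by $e^{-\pi|s|}$ and bounds $\omega$ by $e^{\pi|s|/2}$. So the integrals converge absolutely. Proposition \ref{prop:good} applies to the discrete terms. It also applies to the truncated integrals, by taking a direct integral of the representations. Thus $Q_0$ and $Q_1$ are weak$^*$ continuous, commute with translations, and map $\bdd$ into $\Toep$.

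It remains to extend \eqref{eq:parametrix}. Let $\mathcal Z$ be the Casimir operator on $G$. By \eqref{eq:QHA}, $\Delta S=T$ if and only if $(\mathcal Z\psi)*S=\psi*T$ for all $\psi\in C_c^\infty(G)$. Since $Q_1$ commutes with convolutions, it commutes with $\Delta$ on $\Dom(\Delta)$. Hence \eqref{eq:parametrix} says that $B(S)=B(Q_0S)+\Delta B(Q_1S)$ for $S\in\mathcal R$. By weak$^*$ continuity this holds for all $S\in\bdd$. For $S\in\Dom(\Delta)$ it gives $S=Q_0(S)+Q_1(\Delta S)\in\Toep$.
\end{proof}

\section{The Laplacian on the remaining domains}\label{sec:counter}

Suppose that $\Omega$ is neither a ball nor a Lie ball. Then either $r\ge3$, or $r=2$ and $b>0$. In the first case put
\[
d=2,\qquad [w,w']=w_1\overline{w_1'}+w_2\overline{w_2'},\qquad q(w)=0.
\]
In the second case put
\[
d=3,\qquad [w,w']=w_1\overline{w_1'}-w_2\overline{w_2'}-w_3\overline{w_3'},\qquad q(w)=[w,w].
\]

\subsection{A Heisenberg subgroup}

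\begin{lemma}\label{lem:Heis}
The group $G$ contains $\C^d\times\R$, with the product $(w,c)(w',c')=(w+w',c+c'+\im[w,w'])$, as a closed subgroup with the following properties. The map $\Ad(w,c)$ is a polynomial of degree at most two in $(\re w,\im w,q(w),c)$. Its $c^2$ coefficient is a nonzero multiple of $X\mapsto\ip XEE$, where $\exp(cE)=(0,c)$.
\end{lemma}
\begin{proof}
If $r\ge3$, the Jordan triple of $\Omega$ contains the symmetric $3\times3$ matrices. Otherwise $\Omega$ is a $2\times k$ matrix ball with $k\ge3$, the ball of skew $5\times5$ matrices, or the exceptional domain of dimension $16$. Each of these contains the $2\times3$ matrices. In both cases the standard frame of the subtriple is part of a frame of $\Omega$. So $G_0=\mathrm{Sp}(6,\R)$ or $\mathrm{SU}(2,3)$ maps to $G$ compatibly with the Cartan decompositions.

Let $H_j$ be the Cartan basis given by the frame, with coordinates $t_j$. The roots of $\fg$ are among $\pm t_i\pm t_j$, $\pm2t_j$ and $\pm t_j$. The nonzero weights of the defining representation of $G_0$ are the $\pm t_j$. Hence $\|\Ad(x)\|=\|x\|^2$ for $x\in G_0$.

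We take the unipotent radical of the stabilizer of an isotropic line in the defining representation. In $\mathrm{Sp}(6,\R)$ the entries of $(w,c)$ are real affine functions of $(w,c)$. The norm identity then bounds the degree of $\Ad(w,c)$ by two.

In $\mathrm{SU}(2,3)$ the entries of $(w,c)^{\pm1}$ are real affine in $(w,q(w),c)$, the corner entry being $\pm ic-q(w)/2$. The element $H_1+H_2$ has eigenvalues $1,1,0,-1,-1$ on $\C^5$, and eigenvalues at most $2$ on $\fg$. The largest eigenvalues in the four fundamental representations are $1,2,2,1$. So every irreducible constituent of $\fg_\C$ occurs in a tensor product of at most two factors, each equal to $\C^5$ or its dual. This gives the bound on the degree.

The $c^2$ coefficient is $\frac12(\ad E)^2$, and $E$ spans the root space of $2t_1$. This operator maps the root space of $-2t_1$ onto $\R E$ and kills the other eigenspaces of $\ad H_1$, as asserted.
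\end{proof}

Let $\Gamma=\Z[i]^d\times\Z$, a discrete subgroup of $G$, and let $u$ be a smooth vector. The local Sobolev inequality gives finitely many smooth vectors $u_j$ and a compact neighborhood $O$ of the identity such that
\begin{equation}\label{eq:sampling}
\sum_{x\in\cX}|\ip f{\pi(x)u}|^2\le\sum_j\int_{\cX O}|\ip f{\pi(x)u_j}|^2dx,\qquad \cX\subset\Gamma,\quad f\in\Berg.
\end{equation}
By square integrability, the right side is at most $C\|f\|^2$. For $f=k_z$ it tends to zero as $\beta(z,\cX\cdot0)\to\infty$, uniformly in $\cX$ and $z$.

We also use the large sieve inequality \cite{Hu68}. If the points $\vartheta_j\in\R^k/2\pi\Z^k$ are $\epsilon$-separated, then the matrix $(e^{i\vartheta_j\cdot m})$, with $m\in\Z^k$ and $|m|\le R$, has norm at most $C_k(R+\epsilon^{-1})^{k/2}$.

\subsection{The construction}

\begin{proposition}\label{prop:blocks}
For each integer $L\ge3$ there is a finite rank operator $S_L\in\Dom(\Delta)$ such that $T_L=(1-\Delta)S_L$ has finite rank and, as $L\to\infty$,
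\[
\|S_L\|\gtrsim L^{d+3},\qquad \|T_L\|\lesssim L^{d+3},\qquad \|B(T_L)\|_\infty=o(L^{d+3}).
\]
\end{proposition}
\begin{proof}
\textbf{Step 1: a formal solution.}
Write $\pi(\exp cE)=e^{icQ}$. Let $\mathcal D$ be the span of the vectors $f(Q)u$, with $u$ smooth and $f\in C_c^\infty(\R\setminus\{0\})$. Since $\Ad(\exp cE)$ is polynomial in $c$, this is a $\fg$-invariant space of smooth vectors. It is nonzero, and $E$ acts bijectively on it. Let $\mathcal R_0$ be the span of the $u\otimes\overline v$ with $u,v\in\mathcal D$. By \eqref{eq:Casimir}, for $A\in\mathcal R_0$,
\[
(1-\Delta)\big(\pi(x)A\pi(y)^*\big)=\pi(x)\big(M(x^{-1}y)A\big)\pi(y)^*,
\]
where
\[
M(x)(u\otimes\overline v)=(1-2\chi)\,u\otimes\overline v-2\sum_i(\Ad(x)X_i)u\otimes\overline{X^iv}.
\]
By Lemma \ref{lem:Heis},
\[
L^{-2}M(w,Ls)=m_0+sm_1+s^2m_2 .
\]
Here $m_0,m_1$ are fixed polynomials in $\zeta=(\re w,\im w,q(w),1)/L$ with coefficients in $\operatorname{End}(\mathcal R_0)$. The map $m_2$ is a nonzero multiple of $u\otimes\overline v\mapsto Eu\otimes\overline{Ev}$, so it is invertible on $\mathcal R_0$.

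Fix a unit vector $u\in\mathcal D$. Put $A_0=u\otimes\overline u$ and $A_1=0$, and define $\mathcal R_0$-valued polynomials $A_j(\zeta)$ by
\[
(j+1)(j+2)m_2A_{j+2}=m_0A_j-i(j+1)m_1A_{j+1},\qquad 0\le j<d.
\]
Choose $\psi\in C_c^\infty(-1,1)$ equal to one near $0$, and set
\[
\widehat A(\tau,\zeta)=\psi(\tau)\sum_{j\le d+1}\tau^jA_j(\zeta),\qquad \widehat C=m_0\widehat A-im_1\partial_\tau\widehat A-m_2\partial_\tau^2\widehat A.
\]
The recursion says that $\widehat C$ vanishes to order $d$ at $\tau=0$.

Choose a Schwartz function $\theta\ge0$ that is positive on $[-3,3]$ and has Fourier transform supported in $[-1,1]$. Put
\[
A(w,c)=\theta\big(q(w)/L\big)\int\widehat A(\tau,\zeta)e^{-i\tau c/L}\,d\tau,
\]
and define $C(w,c)$ from $\widehat C$ in the same way. Then $M(w,c)A(w,c)=L^2C(w,c)$.

\medskip\noindent\textbf{Step 2: the lower bound.}
For a large integer $N$, let
\[
\cX=\{(w',c')\in\Gamma:|w'|\le L,\ 1\le c'\le N\},\quad \cY=\{(w'',c'')\in\Gamma:2L\le|w''|\le5L,\ 1\le c''\le N\}.
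\]
For $x\in\cX$ and $y\in\cY$ we have $x^{-1}y=(w,c)$, with $w=w''-w'$ and $c=c''-c'-\im[w',w'']$. Take independent random signs $\epsilon_x,\epsilon_y$, and put
\[
S=\sum_{x\in\cX,\,y\in\cY}\epsilon_x\epsilon_y\,\pi(x)A(x^{-1}y)\pi(y)^*,\qquad u_\cX=\sum_{x\in\cX}\epsilon_x\pi(x)u,\qquad u_\cY=\sum_{y\in\cY}\epsilon_y\pi(y)u .
\]
By \eqref{eq:sampling}, $\|u_\cX\|\|u_\cY\|\lesssim NL^{2d}$ for every choice of signs. By Poisson summation in $c$,
\[
\frac1N\,\mathbb E\ip{Su_\cY}{u_\cX}=\frac1N\sum_{x,y}\ip{A(x^{-1}y)u}u\longrightarrow2\pi L\sum_{w',w''}\theta\big(q(w''-w')/L\big)\qquad(N\to\infty).
\]
There are $\gtrsim L^{d+2}$ lattice points $w$ with $3L\le|w|\le4L$ and $|q(w)|\le3L$. This is clear for $d=2$. For $d=3$, choose $(w_2,w_3)$ of length between $2.3L$ and $2.7L$, choose $|\im w_1|\le L$, and let $\re w_1$ be an integer nearest to the positive root of $q(w)=0$. So the limit is $\gtrsim L\cdot L^{2d}\cdot L^{d+2}$. For suitable $N$ and suitable signs, $S_L=S$ has norm $\gtrsim L^{d+3}$.

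\medskip\noindent\textbf{Step 3: the upper bounds.}
Expand $\widehat C$ in monomials in $\zeta$ and in rank one operators, and expand the powers of $(w''-w')/L$. This writes $T_L$ as a sum of a bounded number of terms $L^2U_\cX tU_\cY^*$. Here $U_\cX$ sends the basis vector $x$ of $\ell^2(\cX)$ to a bounded scalar times $\pi(x)v$, for a fixed $v\in\mathcal D$. The map $U_\cY$ has the same form. The scalar matrix $t$ is
\[
t(x,y)=\theta_1\big(q(w)/L\big)\int\psi_1(\tau)e^{-i\tau c/L}\,d\tau .
\]
The function $\theta_1$ is a monomial times $\theta$. The function $\psi_1\in C_c^\infty(-1,1)$ satisfies $|\psi_1(\tau)|\lesssim|\tau|^d$.

The matrix $t$ is a compression of a convolution operator in the variable $c\in\Z$. Hence
\[
\|t\|\le2\pi L\sup_{|\tau|\le1}|\psi_1(\tau)|\,\Big\|\Big(e^{i\tau\im[w',w'']/L}\,\theta_1\big(q(w''-w')/L\big)\Big)_{w',w''}\Big\|.
\]
If $d=3$, write $\theta_1(p)$ as a superposition of the $e^{i\sigma p}$ with $|\sigma|\le1$. If $d=2$, the factor $\theta_1$ is constant and we put $\sigma=0$. Up to unimodular diagonal factors, the last matrix becomes a superposition of matrices $\big(e^{i\re(\vartheta[w',w''])/L}\big)$, where $\vartheta=-2\sigma-i\tau$. Their rows are characters of $\Z^{2d}$. The frequencies have length at most $|\vartheta|\le\sqrt5<\pi$ and are $|\vartheta|/L$-separated. By the large sieve, these matrices have norm $\lesssim(L/|\vartheta|)^d\le(L/|\tau|)^d$. Thus $\|t\|\lesssim L^{d+1}$. By \eqref{eq:sampling}, $\|T_L\|\lesssim L^{d+3}$.

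Finally, $|w|\ge L$ whenever $x\in\cX$ and $y\in\cY$. So $\beta(\cX\cdot0,\cY\cdot0)\to\infty$ as $L\to\infty$, uniformly in $N$. Every $z$ is far from one of these two sets, and \eqref{eq:sampling} gives $\sup_z\|U_\cX^*k_z\|\|U_\cY^*k_z\|\to0$. This proves the last estimate.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{theo:main}
Let $\Omega$ be an irreducible bounded symmetric domain and let $\nu>g-1$. If $\Omega$ is a ball or a Lie ball, then $\Toep=\overline{\Dom(\Delta)}$. Otherwise $\Dom(\Delta)$ contains a noncompact operator $S$ with $B(S)\in C_0(\Omega)$, and $\Toep\subsetneq\overline{\Dom(\Delta)}$.
\end{theorem}
\begin{proof}
The inclusion $\Toep\subset\overline{\Dom(\Delta)}$ is part of Theorem \ref{theo:density}. The reverse inclusion follows from Theorem \ref{theo:threshold} with $m=1$ for balls, and from Theorem \ref{theo:Lie} for Lie balls.

In the remaining cases we use Proposition \ref{prop:blocks}. Since $B(S_L)\in C_0(\Omega)$, the maximum principle gives $\|B(S_L)\|_\infty\le\|B(T_L)\|_\infty$. After normalizing and passing to a subsequence, we have finite rank operators $S_j$ and $T_j=(1-\Delta)S_j$ with
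\[
\|S_j\|=1,\qquad \sup_j\|T_j\|<\infty,\qquad \|B(S_j)\|_\infty\le2^{-j}.
\]
Let $F_j$ be the finite-dimensional span of the ranges of $S_j,S_j^*,T_j,T_j^*$. Matrix coefficients of $\pi$ vanish at infinity. So we can choose $x_j$ inductively such that the map $J:\bigoplus F_j\to\Berg$, $(f_j)\mapsto\sum\pi(x_j)f_j$, satisfies $\|J^*J-I\|\le\frac12$. Put
\[
S=J\Big(\bigoplus_j S_j\Big)J^*=\sum_j\lambda_{x_j}(S_j),\qquad T=J\Big(\bigoplus_j T_j\Big)J^*=\sum_j\lambda_{x_j}(T_j).
\]
The series converge weakly with bounded partial sums, so $(1-\Delta)B(S)=B(T)$ and $S\in\Dom(\Delta)$. The series for $B(S)$ converges uniformly, so $B(S)\in C_0(\Omega)$. The operator $S$ is not compact, because $J^*J$ is invertible and $\bigoplus S_j$ is not compact. By Corollary \ref{coro:compact}, $S\notin\Toep$.
\end{proof}

\section{The radial Toeplitz algebra}\label{sec:radial}

Let $\Omega$ again be arbitrary. The polynomials decompose into inequivalent irreducible $K$-modules $\mathcal P_\bm$, indexed by the partitions $m_1\ge\dots\ge m_r\ge0$ \cite{FK90}. Let $P_\bm$ be the corresponding projections. The radial operators are the $S=\sum s(\bm)P_\bm$ with $s$ bounded. Let $\mathcal U$ be the closed space of radial operators for which $x\mapsto\lambda_x(S)$ is norm continuous. Put
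\[
\varrho(\bm,\bn)=\sum_{j=1}^r\Big|\log\frac{m_j+1}{n_j+1}\Big|.
\]

Let $\partial_1,\dots,\partial_n$ be the derivatives in orthonormal coordinates, and let $\varepsilon_j$ be the $j$th unit vector of $\Z^r$. Each $\partial_l$ maps $\mathcal P_\bm$ into the sum of those $\mathcal P_{\bm-\varepsilon_j}$ for which $\bm-\varepsilon_j$ is a partition. For such $j$ and $p\in\mathcal P_\bm$, the Pieri formula for the spaces $\mathcal P_\bm$ (see \cite{AZ03} and \cite[Section 3]{GKP}) and the norm formula of \cite{FK90} give
\[
\sum_l\|P_{\bm-\varepsilon_j}\partial_lp\|^2=\Big(\nu+m_j-1-\frac a2(j-1)\Big)\Big(m_j+\frac a2(r-j)\Big)\prod_{k\ne j}\frac{m_j-m_k+\frac a2(k-j-1)}{m_j-m_k+\frac a2(k-j)}\,\|p\|^2 .
\]
Each factor of the product lies between $(1+a/2)^{-1}$ and $2$. Therefore
\begin{equation}\label{eq:blocks}
\max_l\|P_{\bm-\varepsilon_j}\partial_lP_\bm\|\asymp m_j .
\end{equation}

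\begin{theorem}\label{theo:radial}
For every irreducible $\Omega$ and every $\nu>g-1$,
\[
\Toep^K=\overline{\Dom(\Delta)^K}=\mathcal U=\Big\{\sum_\bm s(\bm)P_\bm:\ s\text{ is bounded and uniformly continuous for }\varrho\Big\}.
\]
\end{theorem}
\begin{proof}
Radial Dirac sequences show that $\mathcal U$ is the closure of the set of operators $\psi*T$, with $T\in\bdd$ radial and $\psi$ radial and integrable. We may also take $\psi\in C_c^\infty(\Omega)$ here.

Averaging over $K$ in Theorem \ref{theo:density} and Lemma \ref{lem:smooth} gives $\Toep^K\subset\overline{\Dom(\Delta)^K}$.

Let $S\in\Dom(\Delta)^K$ and $T=(1-\Delta)S$, which is radial. The Green function $\mathbf g$ of $1-\Delta$ is radial and integrable, and $1-\Delta$ annihilates no nonzero bounded function. So $B(S)=B(T)*\mathbf g=\mathbf g*B(T)$. Hence $S=\mathbf g*T\in\mathcal U$.

Convolution with $\varphi_\nu$ is injective on $L^\infty(\Omega)$. By duality, the functions $\psi*\varphi_\nu$, with $\psi$ radial and integrable, are dense among the radial integrable functions. For radial $T$, comparison of Berezin transforms gives $\psi*\varphi_\nu*T=T_{\psi*B(T)}$. Thus $\mathcal U\subset\Toep^K$, and the first two equalities follow.

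For the last equality, let $S=\sum s(\bm)P_\bm$. On polynomials,
\[
[\partial_l,S]=\sum_{j=1}^r\sum_\bm\big(s(\bm)-s(\bm-\varepsilon_j)\big)P_{\bm-\varepsilon_j}\partial_lP_\bm ,
\]
and each inner sum is an orthogonal direct sum. By \eqref{eq:blocks}, all these commutators are bounded if and only if $m_j|s(\bm)-s(\bm-\varepsilon_j)|$ is bounded. This holds if and only if $s$ is Lipschitz for $\varrho$, since $\bm$ and $\bn$ can be joined through partitions by monotone paths to their componentwise minimum.

Write $\fg=\mathfrak k\oplus\mathfrak p$. The space $d\pi(\mathfrak p_\C)$ is spanned by the $\partial_l$ and their adjoints, and the polynomials are a core for each $d\pi(X)$. If $s$ is Lipschitz, then $\|\lambda_{\exp X}(S)-S\|\le C|X|$ for $X\in\mathfrak p$, and so $S\in\mathcal U$. Conversely, for $\psi\in C_c^\infty(\Omega)$ the commutators $[d\pi(X),\psi*T]=(d\ell(X)\psi)*T$ are bounded. So $\mathcal U$ is the closure of the radial operators with bounded Lipschitz eigenvalue functions. On any metric space, the uniform closure of the bounded Lipschitz functions is the space of bounded uniformly continuous functions.
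\end{proof}

\end{document}
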